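\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amscd}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Cone}{\mathbf{Cone}}
\newcommand{\Face}{\mathbf{Face}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bR}{\mathbf{R}}
\DeclareMathOperator{\Hom}{Hom}
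\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Loc}{Loc}

\begin{document}
\title[Toric stacks without normality or separatedness]{The category of toric stacks without normality or separatedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of any characteristic, we classify the reduced algebraic stacks with a dense torus acting on them whose stabilizers have linearly reductive identity components. The stacks need not be normal, and neither they nor their diagonals need be separated. They form a 2-category equivalent to that of linear stacky fans, which are defined by monoids and finite-dimensional linear algebra. The proof consists of a gluing theorem for linear fans and a geometric characterization of the stacks that it produces.
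\end{abstract}

\maketitle

\section{Introduction and main results}

Fans classify normal toric varieties together with their equivariant morphisms. Iwanari \cite[Theorem 1.1]{I} proved a counterpart for stacks in characteristic zero. The smooth separated Deligne--Mumford stacks with a dense torus, an action of that torus, and a scheme as coarse space form a 2-category equivalent to the category of stacky fans. Gillam and Molcho \cite{GM} extended this to normal stacks. Geraschenko and Satriano \cite{GS} treated normal Artin stacks with affine diagonal and linearly reductive stabilizers.

All these results assume normality and a separation condition. Without normality even the local theory changes: the node of a nodal cubic has no invariant affine neighborhood. In this paper we remove both assumptions, as well as the one on the characteristic.

Let $k$ be an algebraically closed field. By a {\it toric triple} $(\cX,\iota,a)$ we mean a reduced, quasi-separated algebraic stack $\cX$ of finite type over $k$ with the following data and property.
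\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\iota:T\hookrightarrow\cX$ is a dense open immersion of a torus.
\item $a$ is an action of $T$ on $\cX$ that extends translation on $T$.
\item The stabilizer of every geometric point of $\cX$ has linearly reductive identity component.
\end{enumerate}
Condition (iii) holds for all algebraic spaces, all Deligne--Mumford stacks, tame or not, and all tame Artin stacks. A 1-morphism of toric triples is a morphism that restricts to a homomorphism of the tori and is equivariant for that homomorphism. A 2-morphism is an equivariant isomorphism. Iwanari's triples form a full sub-2-category (Section 2.2).

\begin{Theorem}\label{main}
The 2-category of toric triples over $k$ is equivalent to the 2-category of linear stacky fans $($Definition~\ref{stfan}$)$.
\end{Theorem}

Linear stacky fans have two features that stacky fans lack. First, a cone has a finite set $B$ of branches and assigns a linear subspace of $k^B$ to each weight. With one branch this is just a monoid. With several branches arbitrary subspaces occur, already for complete surfaces (Example~\ref{surface}). Second, cones form a 2-category. For an ordinary cone with lattice $N_\sigma$, the 2-automorphisms form a completion of $N_\sigma$. They are needed already for smooth Deligne--Mumford curves (Example~\ref{curve}).

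We study $\cX$ through the quotient $[\cX/T]$, and the proof splits into two problems:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item to classify the stacks that are \'etale locally given by linear cones, together with their morphisms;
\item to recognize these stacks by intrinsic conditions.
\end{enumerate}
We call the stacks in (a) {\it linear Artin fans} (Definition~\ref{artin}). For an algebraic stack $\cY$, let $\cY^\circ$ be the largest open substack that is \'etale over $k$. A morphism $\cY\to\cY'$ is {\it admissible} if it carries $\cY^\circ$ into $\cY'^\circ$.

\begin{Theorem}\label{equiv}
The 2-category of linear Artin fans and admissible morphisms is equivalent to the 2-category of linear fans $($Definition~\ref{fan}$)$.
\end{Theorem}

The difficulty is that the \'etale charts cannot in general be chosen representable. A morphism from one local model then need not lift to another, because a gerbe over the closed point may obstruct it. We allow all isogenies of degree prime to the characteristic on the group acting on a local model. This kills the obstruction, and the kernels of the isogenies become the 2-morphisms of cones.

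The second problem has the following answer.

\begin{Theorem}\label{char}
A quasi-separated algebraic stack $\cY$ of finite type over $k$ is a linear Artin fan if and only if it is reduced, $\cY^\circ$ is dense, and the stabilizer of every geometric point has linearly reductive identity component.
\end{Theorem}

The main external input to both theorems is the work of Alper, Hall and Rydh \cite{AHR}.

One can read from the fan whether $\cX$ is normal, smooth, separated, Deligne--Mumford or an algebraic space (Corollaries~\ref{dict} and~\ref{sep}). In particular we classify the reduced algebraic spaces with a dense torus acting on them, with no assumption on invariant affine covers. The smooth separated case recovers Iwanari's theorem and gives its extension to positive characteristic, conjectured in \cite[Remark 4.4]{I}. Condition (iii) cannot be omitted from Theorem~\ref{main} (Example~\ref{sharp}), and we do not classify the stacks that violate it.

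Section 2 contains the definitions and the local models. Theorem~\ref{equiv} is proved in Section 3. Section 4 proves Theorems~\ref{char} and~\ref{main} and gives corollaries and examples. Section 5 compares the results with earlier work.

\medskip
{\bf Notations and conventions}
\begin{enumerate}
\item {\it Groups.} Let $p$ be the characteristic exponent of $k$. Let $\Lambda\subset\QQ$ be the ring of fractions with denominator prime to $p$, so $\Lambda=\QQ$ in characteristic zero. For an abelian group $L$ put $\widehat L=\Hom(L,k^*)$ and $D(L)=\Spec k[L]$. Characters extend from subgroups, since $k^*$ is divisible. For finitely generated $L$, the group $D(L)$ is connected exactly when $L\to L\otimes\Lambda$ is injective. A monoid is {\it sharp} if $0$ is its only unit.

\item {\it Stacks.} We follow \cite{SP}. Diagonals need not be separated, and \'etale morphisms are Deligne--Mumford but need not be representable. An \'etale morphism $\cW\to\cY$ induces \'etale homomorphisms of stabilizers, and $\cW^\circ$ is the preimage of $\cY^\circ$.

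\item {\it 2-categories.} All 2-morphisms are invertible. Functors, transformations, fibers, limits and colimits are meant in the weak 2-categorical sense. A {\it presheaf} takes values in groupoids. For a presheaf $\Phi$ on a groupoid $I$, let $\int_I\Phi$ be the groupoid of pairs $(i,z)$ with $z\in\Phi(i)$. It is the colimit of $\Phi$, and it commutes with colimits and fiber products in $\Phi$. A groupoid is {\it finite} if it has finitely many isomorphism classes and finite automorphism groups.
\end{enumerate}

\section{Preliminaries}

\subsection{Definitions}

\begin{Definition}\label{cone}
A {\it linear cone} $\sigma=(M,B,A)$ consists of a finitely generated $\Lambda$-module $M$, a nonempty finite set $B$, and linear subspaces $A_m$ $(m\in M)$ of the algebra $k^B$ of functions on $B$, subject to the following conditions.
\begin{enumerate}
\item $A_0$ is the space of constants, and $A_mA_{m'}\subset A_{m+m'}$.
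\item For each $b\in B$, the monoid $P_b=\{m\mid a(b)\ne0\text{ for some }a\in A_m\}$ is finitely generated and sharp, and it spans $M$ over $\Lambda$.
\item If $b\ne b'$, then some $a$ in some $A_m$ has $a(b)\neq0$ and $a(b')=0$.
\end{enumerate}
\end{Definition}

We write $M_\sigma$, $B_\sigma$, $A_{\sigma,m}$ when several cones are present. Put
\[
k[\sigma]=\bigoplus_{m\in M}A_m\chi^m\ \subset\ \prod_{b\in B}k[P_b].
\]
Let $\Omega_\sigma$ be the set of pairs $\omega=(b,t)$, where $b\in B$ and $t$ is a character of $P_b^\gp$. For $a\in A_m$ set $(a\chi^m)(\omega)=t(m)a(b)$, read as $0$ if $m\notin P_b$. The group $\widehat M$ acts on $\Omega_\sigma$ by multiplying $t$.

\begin{Definition}
A {\it morphism} $f:\tau\to\sigma$ consists of a $\Lambda$-linear map $\varphi:M_\sigma\to M_\tau$ and elements $\omega_b=(\beta(b),t_b)\in\Omega_\sigma$ for $b\in B_\tau$. We require that for every $a\in A_{\sigma,m}$ the function $b\mapsto(a\chi^m)(\omega_b)$ lie in $A_{\tau,\varphi(m)}$. This defines a graded homomorphism $f^*:k[\sigma]\to k[\tau]$. The pair $(\varphi,f^*)$ determines $f$, and morphisms are composed by composing these pairs.

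A {\it 2-morphism} $(\varphi,(\omega_b))\Rightarrow(\varphi,(\omega'_b))$ is a character $s\in\widehat{M}_\sigma$ with $\omega'_b=s\omega_b$ for all $b$. Composition with a morphism into $\tau$ leaves $s$ unchanged. Composition with a morphism out of $\sigma$ with linear part $\varphi'$ replaces $s$ by $s\circ\varphi'$. This gives a 2-category $\Cone$.

The morphism $f$ is {\it local} if $\varphi$ kills no nonzero element of any $P_{\beta(b)}$.
\end{Definition}

Every morphism satisfies
\begin{equation}\label{mon}
\varphi(P_{\beta(b)})\subset P_b\qquad(b\in B_\tau).
\end{equation}

\begin{Definition}\label{face}
Let $b\in B_\sigma$ and let $F$ be a face of the monoid $P_b$. Put $M_F=M/\Lambda F$ and
\[
\Omega_{b,F}=\{\omega\in\Omega_\sigma\mid (a\chi^m)(\omega)=a(b)\text{ for all }m\in F,\ a\in A_m\}.
\]
Choose a set $B_F$ of representatives for the $\widehat{M}_F$-orbits in $\Omega_{b,F}$. For $\bar m\in M_F$, let $A_{F,\bar m}$ be spanned by the restrictions to $B_F$ of the $a\chi^m$ with $m\mapsto\bar m$ and $a\in A_m$. Then $\sigma_{b,F}=(M_F,B_F,A_F)$ is a linear cone (Lemma~\ref{faceet}), with an evident morphism to $\sigma$. A {\it face morphism} is one that is 2-isomorphic to a composite $\tau\cong\sigma_{b,F}\to\sigma$.
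\end{Definition}

Face morphisms are closed under composition by Lemma~\ref{unique}. Let $\Face\subset\Cone$ consist of all objects, the face morphisms, and all 2-morphisms between them.

\begin{Example}\label{normalcone}
Call $\sigma$ {\it normal} if $B$ has one element and its monoid $P$ is saturated. Such a cone amounts to a full-dimensional strictly convex rational cone with lattice $N_\sigma=\Hom(P^\gp,\ZZ)$. Every morphism of normal cones is 2-isomorphic to a unique one with $t=1$. So normal cones form a 2-category equivalent to the following one, which we call $\bR$. Its objects and 1-morphisms are those of the usual category of such cones. Its 2-morphisms are all automorphisms, and
\[
\Aut(f:\tau\to\sigma)=N_\sigma\otimes\ZZ'(1),\qquad
\ZZ'(1):=\Hom(\Lambda/\ZZ,k^*)=\varprojlim_{(n,p)=1}\mu_n(k).
\]
Faces are the usual faces, and a morphism is local when its image meets the interior. We write $0$ and $\NN$ for the normal cones with $P=0$ and $P=\NN$.
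\end{Example}

\begin{Definition}\label{fan}
Let $\Sigma$ be a presheaf on $\Face$. A {\it cone of $\Sigma$} is a pair $(\sigma,z)$ with $z\in\Sigma(\sigma)$. We call $\Sigma$ a {\it linear fan} if it has finitely many cones up to isomorphism, and each cone $(\sigma,z)$ satisfies:
\begin{enumerate}
\item $\Aut(z)$ is finite;
\item up to 2-isomorphism, only finitely many automorphisms $g$ of $\sigma$ have $g^*z\cong z$.
\end{enumerate}
Let $\Sigma^+$ be the left Kan extension of $\Sigma$ to a presheaf on $\Cone$. The groupoid of morphisms of linear fans from $\Sigma$ to $\Sigma'$ is
\[
\Hom_{\Cone}(\Sigma^+,\Sigma'^+)=\Hom_{\Face}(\Sigma,\Sigma'^+).
\]
\end{Definition}

Proposition~\ref{factor} identifies $\Sigma^+(\tau)$ with the groupoid of local morphisms from $\tau$ to cones of $\Sigma$. So a morphism of fans sends each cone of $\Sigma$ to a cone of $\Sigma'$ by a local morphism, compatibly with faces.

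For a linear cone put
\[
\Div(\sigma)=\Bigl(\bigcap_{b\in B}P_b^\gp\Bigr)\times\bigl((k^*)^B/k^*\bigr).
\]
This is a presheaf of abelian groups on $\Cone$. The pullback of $(m,c)$ is $(\varphi(m),\,b\mapsto t_b(m)c(\beta(b)))$.

\begin{Definition}\label{stfan}
A {\it linear stacky fan} is a triple $(N,\Sigma,\lambda)$. Here $N$ is a lattice, $\Sigma$ is a linear fan with $\Sigma(0)$ equivalent to a point, and $\lambda:\Sigma\to N\otimes\Div$ is a morphism of presheaves on $\Face$. We also write $\lambda$ for its extension to $\Sigma^+$.

A morphism $(N,\Sigma,\lambda)\to(N',\Sigma',\lambda')$ consists of a homomorphism $h:N\to N'$ and a morphism $f:\Sigma\to\Sigma'$ of linear fans with $\lambda'\circ f=(h\otimes1)\circ\lambda$. A 2-morphism $(h,f)\Rightarrow(h,f')$ is an isomorphism $f\cong f'$.
\end{Definition}

For a normal cone $(\sigma,z)$, the element $\lambda(z)$ is simply a homomorphism $N_\sigma\to N$.

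\subsection{Torus actions}

Actions and equivariant morphisms include coherence data, as in \cite{Ro}. Suppose that $\cX$ has separated diagonal. Then a morphism from a reduced stack to $\cX$ that sends a dense open substack into $T$ has no nontrivial automorphism. In that case the coherence data are unique and their compatibilities are automatic, so our notions agree with those of \cite{I}.

\begin{Lemma}\label{group}
Let $H$ be a connected affine algebraic group scheme over an algebraically closed field. If $H$ has a homomorphism with \'etale kernel to a diagonalizable group, then $H$ is diagonalizable.
\end{Lemma}

\begin{proof}
The commutator map sends the connected scheme $H\times H$ to the \'etale kernel, so $H$ is commutative. Hence $H$ is the product of a diagonalizable group and a connected unipotent group. The latter lies in the kernel and is therefore trivial.
\end{proof}

Let $x$ be a geometric point of $\cX$, with image $y$ in $\cY=[\cX/T]$. Its stabilizer is $G_x=\ker(G_y\to T)$. If $G_x^0$ is linearly reductive, then so is $G_y^0$, since $G_y^0/G_x^0$ is diagonalizable by the lemma. The converse holds because $G_x^0$ is normal in $G_y^0$.

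Stacks with a $T$-action are the same as stacks over $BT$. A toric triple is therefore the same as a triple $(T,\cY,\xi)$ in which
\begin{itemize}
\item $\cY$ satisfies the conditions of Theorem~\ref{char} and $\cY^\circ=\Spec k$;
\item $\xi$ is a $T$-torsor on $\cY$ trivialized over $\cY^\circ$.
\end{itemize}
Trivialized torsors have no nontrivial automorphisms, because $\cY^\circ$ is schematically dense. So a 1-morphism is a homomorphism $h:T\to T'$ together with an admissible morphism $g:\cY\to\cY'$, such that $h_*\xi\cong g^*\xi'$ as trivialized torsors. A 2-morphism $(h,g)\Rightarrow(h,g')$ is any isomorphism $g\cong g'$.

\subsection{The stacks attached to a cone}

Let $\sigma$ be a linear cone. Choose finitely many elements of $k[\sigma]$ whose images generate every $k[P_b]$. The product $\prod k[P_b]$ is finite over the algebra they generate, so $k[\sigma]$ is finitely generated. Put $V_\sigma=\Spec k[\sigma]$.

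A {\it level} of $\sigma$ is a finitely generated subgroup $L\subset M$ that contains every $P_b$. The group $D(L)$ is connected, and each $L/P_b^\gp$ is finite of order prime to $p$. Set
\[
\cA_{\sigma,L}=[V_\sigma/D(L)].
\]

The closed subschemes $\Spec k[P_b]$ cover $V_\sigma$. Hence every orbit contains one of finitely many points $x_{b,F}$, where $F$ is a face of $P_b$. At $x_{b,F}$ the function $a\chi^m$ has value $a(b)$ if $m\in F$, and $0$ otherwise. The stabilizer of this point is $D(L/F^\gp)$. For $F=0$ we get the {\it origin} $o$, which lies in the closure of every orbit. A morphism of cones is local exactly when it preserves origins.

By Definition~\ref{cone}(3), for each $b$ there is a nonzero homogeneous element supported only at $b$ whose degree lies in no proper face of $P_b$. Inverting it gives $k[P_b^\gp]$. Thus $\coprod_b D(P_b^\gp)$ is a schematically dense open subscheme of $V_\sigma$, and its set of $k$-points is $\Omega_\sigma$. Its quotient by $D(L)$ is \'etale over $k$, while all other points have stabilizers of positive dimension. So this quotient is $\cA_{\sigma,L}^\circ$, and $\cA_{\sigma,L}$ is reduced.

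\begin{Lemma}\label{recog}
Let a connected diagonalizable group $D(L)$ of finite type act on a connected affine $k$-scheme $V$ of finite type with a fixed $k$-point. Suppose that $\cW=[V/D(L)]$ is reduced and that $\cW^\circ$ is dense. Let $B$ consist of one $k$-point from each orbit over $\cW^\circ$. Let $A_m\subset k^B$ be the image of the space of functions of weight $m$ on $V$. Then $\sigma=(L\otimes\Lambda,B,A)$ is a linear cone, and $\cW\cong\cA_{\sigma,L}$.
\end{Lemma}

\begin{proof}
The preimage of $\cW^\circ$ is a finite disjoint union of open orbits $D(L_b)$, with $L/L_b$ finite of order prime to $p$. It is schematically dense, since $\cW$ is reduced and $V\to\cW$ is flat. Hence $\mathcal O(V)=\bigoplus A_m\chi^m$.

The subalgebra $A_0\subset k^B$ has no nontrivial idempotent, so it is $k$. Evaluation at the fixed point gives $A_mA_{-m}=0$ for $m\ne0$, so $P_b$ is sharp. It is finitely generated because $k[P_b]$ is a quotient of $\mathcal O(V)$. The immersion $D(L_b)\to V$ factors through $D(P_b^\gp)$, so $P_b^\gp=L_b$. Finally, condition (3) says that $b$ is not in the closure of the orbit of $b'$. This holds because the orbits are open and disjoint.
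\end{proof}

A morphism $\tau\to\sigma$ induces $\cA_{\tau,L'}\to\cA_{\sigma,L}$ whenever $\varphi(L)\subset L'$. For two levels $L\subset L'$ of one cone, $\cA_{\sigma,L'}\to\cA_{\sigma,L}$ is an \'etale gerbe banded by the finite group $\widehat{L'/L}$. We may therefore speak of \'etale morphisms of cones without naming the levels.

\begin{Lemma}\label{faceet}
The triple $\sigma_{b,F}$ is a linear cone. The morphism $\sigma_{b,F}\to\sigma$ is \'etale and sends the origin to $x_{b,F}$.
\end{Lemma}

\begin{proof}
Fix a level $L$ and put $x=x_{b,F}$. Choose a homogeneous $h$ with $h(x)\neq0$ that vanishes on every orbit whose closure misses $x$. Put $R=k[\sigma]_h$. Every homogeneous element of $R$ that is nonzero at $x$ is a unit. Thus $R_0$ is a local subalgebra of a finite product of copies of $k$, so $R_0=k$. For $m\in F^\gp$, it follows that $R_m$ is spanned by a unique unit $u_m$ with $u_m(x)=1$.

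The $u_m$ define an equivariant morphism $\Spec R\to D(F^\gp)=D(L)/H$, where $H=D(L/F^\gp)$. Let $Z$ be its fiber over $1$, so that $[\Spec R/D(L)]=[Z/H]$. The scheme $Z$ is connected, because $x$ is fixed by $H$ and lies in every nonempty closed invariant subset. The morphism $[Z/H^0]\to\cA_{\sigma,L}$ is \'etale, and the character group of $H^0$ is the image of $L$ in $M_F$. The $k$-points of $Z$ over $\cA_{\sigma,L}^\circ$ form the set $\Omega_{b,F}$. The map $k[\sigma]\to\mathcal O(Z)$ is onto, since $h$ is constant on $Z$. Lemma~\ref{recog}, applied to $[Z/H^0]$, now yields exactly the cone $\sigma_{b,F}$.
\end{proof}

For a stack $\cZ$ in the \'etale topology, define a presheaf on $\Cone$ by
\[
\cZ(\sigma)=\varinjlim_L\Hom(\cA_{\sigma,L},\cZ).
\]
The group $\widehat{M/L}$ consists of 2-automorphisms of $\mathrm{id}_\sigma$. By descent along the gerbes above,
\begin{equation}\label{level}
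\Hom(\cA_{\sigma,L},\cZ)=\{g\in\cZ(\sigma)\mid \widehat{M/L}\text{ acts trivially on }g\},
\end{equation}
a full subgroupoid of $\cZ(\sigma)$. The {\it center} of $g\in\cZ(\sigma)$ is $g(o)\in\cZ(k)$.

\begin{Definition}\label{artin}
A {\it linear Artin fan} is a quasi-separated algebraic stack $\cY$ over $k$ that has an \'etale cover by finitely many stacks $\cA_{\sigma,L}$. We write
\[
\Sigma_\cY(\sigma)\subset\cY^+(\sigma)\subset\cY(\sigma)
\]
for the full subgroupoids of \'etale morphisms and of admissible morphisms. The objects of $\Sigma_\cY(\sigma)$ are called {\it charts}.
\end{Definition}

A linear Artin fan is reduced and of finite type, and $\cY^\circ$ is dense in it. It has finitely many points, and by Lemma~\ref{faceet} each is the center of a chart. If $y$ is the center of a chart of level $L$, then $D(L)\to G_y$ is \'etale, so $G_y^0$ is diagonalizable. This proves the ``only if'' part of Theorem~\ref{char}.

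\subsection{Local structure of algebraic stacks}

We use the following results of Alper, Hall and Rydh. The first is a case of \cite[Theorem 1.1]{AHR}. The second combines \cite[Theorem 1.3 and Corollary 2.8]{AHR} and rests on the Tannaka duality of \cite{HR}.

\begin{Theorem}\label{ahr}
Let $\cY$ be a quasi-separated algebraic stack of finite type over $k$ with affine stabilizers.
\begin{enumerate}
\item Let $y\in\cY(k)$, and suppose that $H=G_y^0$ is linearly reductive. Then there are an affine $H$-scheme $V$, a fixed point $v\in V(k)$, and an \'etale morphism $[V/H]\to\cY$ that sends $v$ to $y$.
\item Let a linearly reductive group $H$ act on an affine $k$-scheme $V$ of finite type with $\mathcal O(V)^H=k$ and a fixed point $v\in V(k)$. Let $V_i$ be the $i$-th infinitesimal neighborhood of $v$. Then
$\Hom([V/H],\cY)\to\varprojlim_i\Hom([V_i/H],\cY)$
is an equivalence.
\end{enumerate}
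\end{Theorem}

\section{The proof of Theorem~\ref{equiv}}

We first show that linear cones behave like strictly henselian local schemes. Throughout this section, $S$ denotes the henselization of a $k$-scheme of finite type at a $k$-point. The center of an $S$-valued point is its restriction to the closed point.

\begin{Lemma}\label{lift}
Let $\cW\to\cY$ be an \'etale morphism of quasi-separated algebraic stacks of finite type over $k$ with affine stabilizers. Let $Q$ be a linear cone or a scheme $S$ as above, and let $g\in\cY(Q)$. Then the groupoid of lifts of $g$ to $\cW(Q)$ is equivalent, by restriction, to the finite groupoid of lifts of the center of $g$.
\end{Lemma}

\begin{proof}
For $Q=S$ this is the usual property of strictly henselian rings. Let $Q=\sigma$, and represent $g$ at a level $L$. Apply Theorem~\ref{ahr}(2) to $\cW$ and to $\cY$. Lifts along an \'etale morphism extend uniquely over nilpotent thickenings. So the lifts of $g$ at a level $L'\supset L$ are the sections over $BD(L')$ of
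\[
\cE=BD(L)\times_\cY\cW\longrightarrow BD(L).
\]

The isomorphisms between two sections form a stack that is representable and \'etale over $BD(L')$. Such a stack is given by a set with an action of $D(L')$, and the action is trivial because $D(L')$ is connected. Thus restriction to the center is fully faithful.

Let $e\in\cE(k)$ be a lift of the center, with stabilizer $H$. Then $H^0\to D(L)$ is \'etale and surjective. By Lemma~\ref{group}, $H^0=D(L')$, where $L\subset L'$ has finite index prime to $p$. Since $H^0$ is connected, $L'$ embeds in $L\otimes\Lambda=M$ and is a level of $\sigma$. The morphism $BH^0\to\cE$ is a section over $BD(L')$ through $e$.
\end{proof}

\begin{Lemma}\label{hom}
Let $L$ be a level of $\sigma$. The functor $\Hom_{\Cone}(\tau,\sigma)\to\cA_{\sigma,L}^+(\tau)$ is full and essentially surjective. Two parallel 2-morphisms have the same image exactly when they agree on $L$.
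\end{Lemma}

\begin{proof}
Let $\cA=\cA_{\tau,L'}$. We have $H^0(\cA,\GG_m)=k^*$. We also have $\Pic(\cA)=L'$. Indeed, a generator of the fiber of a line bundle at $o$ lifts to a homogeneous section on $V_\tau$. The zero locus of this section is closed, invariant and misses $o$, so it is empty.

Write $D(L)$ as the kernel of a surjection of tori. That surjection is onto on $k$-points, so the fppf cohomology sequence gives
\[
H^1(\cA,D(L))=\Hom(L,L'),\qquad H^0(\cA,D(L))=\widehat L.
\]
Therefore a morphism $\cA\to\cA_{\sigma,L}$ is given by a homomorphism $\varphi:L\to L'$ and a compatible graded homomorphism $\psi:k[\sigma]\to k[\tau]$. The isomorphisms between such pairs are given by the action of $\widehat L$ on $\psi$.

The morphism is admissible exactly when each point $(b,1)\in\Omega_\tau$ goes to some $\omega_b\in\Omega_\sigma$. In that case it comes from the morphism of cones $(\varphi\otimes\Lambda,(\omega_b))$. Finally, $\widehat{M}_\sigma\to\widehat L$ is onto.
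\end{proof}

\begin{Lemma}\label{unique}
Let $u\in\Sigma_\cY(\sigma)$ and $u'\in\Sigma_\cY(\sigma')$ be charts of a linear Artin fan with isomorphic centers. Then $u\cong u'f$ for an isomorphism $f:\sigma\to\sigma'$. Moreover, a morphism of linear cones is \'etale if and only if it is a face morphism.
\end{Lemma}

\begin{proof}
By Lemmas~\ref{lift} and~\ref{hom}, an \'etale local morphism of cones has a right inverse up to 2-isomorphism which is again \'etale and local. That inverse has a right inverse in turn. So \'etale local morphisms are isomorphisms.

The same two lemmas give a local $f$ with $u\cong u'f$. It is \'etale because $u$ and $u'$ are. This proves the first claim. For the second, apply the first to $\cY=\cA_{\sigma,L}$, and use Lemma~\ref{faceet} and the fullness in Lemma~\ref{hom}.
\end{proof}

In particular $\Sigma_\cY$ is a presheaf on $\Face$.

Let $\Loc(\tau)$ be the 2-groupoid of local morphisms $\tau\to\sigma$ with varying target. Its morphisms are isomorphisms of cones under $\tau$. Composition with $\tau\to\sigma$ does not change the character that defines a 2-morphism. So parallel morphisms in $\Loc(\tau)$ have at most one 2-morphism between them, and we regard $\Loc(\tau)$ as a groupoid.

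\begin{Proposition}\label{factor}
For every presheaf $\Sigma$ on $\Face$ we have $\int_{\Loc(\tau)}\Sigma\simeq\Sigma^+(\tau)$. For every linear Artin fan $\cY$ we have $\Sigma_\cY^+\simeq\cY^+$.
\end{Proposition}

\begin{proof}
Let $\ell:\tau\to\sigma$ be local, and let $u'\in\Sigma_\cY(\sigma')$ be a chart of level $L'$. We claim that the square
\begin{equation}\label{square}
\begin{CD}
\Hom_{\Cone}(\sigma,\sigma') @>{\ell^*}>> \Hom_{\Cone}(\tau,\sigma')\\
@V{u'}VV @VV{u'}V\\
\cY^+(\sigma) @>{\ell^*}>> \cY^+(\tau)
\end{CD}
\end{equation}
is cartesian. Insert the middle row $\cA^+_{\sigma',L'}(\sigma)\to\cA^+_{\sigma',L'}(\tau)$. The lower square is cartesian by Lemma~\ref{lift}, since $\ell$ preserves centers. In the upper square, Lemma~\ref{hom} shows that every vertical fiber is the classifying groupoid of $\widehat{M_{\sigma'}/L'}$, and $\ell^*$ is the identity on this group. This proves the claim.

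Let $g\in\cY^+(\tau)$, and choose a chart $u$ with the same center. Lemmas~\ref{lift} and~\ref{hom} give a factorization $g\cong u\ell$ with $\ell$ local. Let $g\cong u'\ell'$ be a second such factorization. By \eqref{square}, the morphisms $f:\sigma\to\sigma'$ equipped with compatible isomorphisms $f\ell\cong\ell'$ and $u'f\cong u$ form a contractible groupoid. The same holds in the opposite direction and for each factorization with itself, so $f$ is an isomorphism. Hence every fiber of
\[
\textstyle\int_{\Loc(\tau)}\Sigma_\cY\longrightarrow\cY^+(\tau)
\]
is contractible, and this functor is an equivalence.

The argument also applies with $\Hom_{\Cone}(-,\sigma'')$ in place of $\cY^+$ and face morphisms in place of charts. Factorizations exist by the case $\cY=\cA_{\sigma'',L''}$ and Lemma~\ref{hom}. The square for a face $\sigma'\to\sigma''$ is cartesian by cancellation, using \eqref{square} for the two charts $\sigma'$ and $\sigma''$ of that stack. This proves the first assertion for representable $\Sigma$. Both sides commute with colimits in $\Sigma$, so it holds in general. The second assertion follows.
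\end{proof}

\begin{Lemma}\label{isfan}
If $\cY$ is a linear Artin fan, then $\Sigma_\cY$ is a linear fan.
\end{Lemma}

\begin{proof}
By Lemma~\ref{unique}, the isomorphism classes of cones correspond to the finitely many points of $\cY$. Let $u\in\Sigma_\cY(\sigma)$ have level $L$. By Lemma~\ref{lift}, the pairs $(g,\alpha)$ with $g\in\cA_{\sigma,L}(\sigma)$ and $\alpha:ug\cong u$ form a finite groupoid. With Lemma~\ref{hom} this gives condition (2) of Definition~\ref{fan}. Two pairs $(\mathrm{id},\alpha)$ and $(\mathrm{id},\alpha')$ are isomorphic only if $\alpha$ and $\alpha'$ differ by a character of the finite group $L/\sum_bP_b^\gp$. So $\Aut(u)$ is finite.
\end{proof}

We now construct a stack from a linear fan $\Sigma$. Let $\mathcal S$ be the class of linear cones $\sigma$ with $\Sigma(\sigma)\ne\emptyset$. It is closed under passage to faces. For an integer $n>0$ prime to $p$ put
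\[
L_\sigma=\frac1n\bigcap_{b\in B_\sigma}P_b^\gp\ \subset\ M_\sigma .
\]
By \eqref{mon}, {\it every morphism $\tau\to\sigma$ carries $L_\sigma$ into $L_\tau$.}

Choose $n$ so that, for every cone $(\sigma,z)$ of $\Sigma$, the group $L_\sigma$ is a level and $\widehat{M_\sigma/L_\sigma}$ acts trivially on $z$. To see that this is possible, take any level $L$. The group $\widehat{M/L}$ is $p$-divisible, so its image in $\Aut(z)$ has order $r$ prime to $p$. A character $s$ that is trivial on $\frac1rL$ is the $r$-th power of $m\mapsto s(m/r)$, which is trivial on $L$. So $s$ acts trivially on $z$. Since there are finitely many cones up to isomorphism, every sufficiently divisible $n$ works.

Write $\cA_\sigma=\cA_{\sigma,L_\sigma}$. Let $\bE$ be the 2-category with objects $\sigma\in\mathcal S$ whose morphisms are the \'etale morphisms $\cA_\tau\to\cA_\sigma$. By Lemma~\ref{hom}, every object of $\cA_\sigma^+(\tau)$ is defined on $\cA_\tau$. With Lemma~\ref{unique}, this shows that $\bE$ is obtained from $\Face|_{\mathcal S}$ by identifying parallel 2-morphisms that agree on $L_\sigma$. So presheaves on $\bE$ are the presheaves on $\Face$ that are empty outside $\mathcal S$ and on which the groups $\widehat{M_\sigma/L_\sigma}$ act trivially. The fan $\Sigma$ is one of them.

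We work with stacks on the big \'etale site of affine $k$-schemes of finite type. Let $\rho$ be the colimit-preserving functor from presheaves on $\bE$ to stacks that sends the representable presheaf $h_\sigma$ to $\cA_\sigma$. For every stack $\cZ$, adjunction and \eqref{level} give
\begin{equation}\label{adj}
\Hom(\rho(\Phi),\cZ)=\Hom_{\Face}(\Phi,\cZ(-)).
\end{equation}

We study $\rho$ through the stalks at the schemes $S$. These stalks preserve colimits and finite limits, and together they detect equivalences and epimorphisms. The stalk of an algebraic stack $\cY$ locally of finite type is $\cY(S)$.

Let $\Loc(S)$ consist of the pairs $(\sigma,s)$, where $\sigma\in\mathcal S$ and $s:S\to\cA_\sigma$ sends the closed point to the closed point. Its morphisms are isomorphisms $\cA_\sigma\to\cA_{\sigma'}$ under $S$. A 2-morphism between these is a character of $L_{\sigma'}$, and so is determined by its value at the closed point. Thus $\Loc(S)$, too, is equivalent to a groupoid.

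\begin{Proposition}\label{stalk}
The stalk of $\rho(\Phi)$ at $S$ is $\int_{\Loc(S)}\Phi$. The functor $\rho$ preserves fiber products and detects equivalences. If $\cY$ is a linear Artin fan such that $\Sigma_\cY$ is a presheaf on $\bE$, then $\rho(\Sigma_\cY)\to\cY$ is an equivalence.
\end{Proposition}

\begin{proof}
Let $\cY$ be as in the last sentence. We show that
\begin{equation}\label{points}
\textstyle\int_{\Loc(S)}\Sigma_\cY\longrightarrow\cY(S)
\end{equation}
is an equivalence. By Lemma~\ref{lift}, every $y\in\cY(S)$ factors as $us$, where $u:\cA_\sigma\to\cY$ is a chart and $(\sigma,s)\in\Loc(S)$.

Let $u's'$ be another such factorization. Every lift of $u$ to $\cA_{\sigma'}(\sigma)$ is admissible, and hence is defined on $\cA_\sigma$. By Lemma~\ref{lift}, the lifts of $u$ and the lifts of $y$ along $u'$ both correspond to the lifts of their common center. So restriction along $s$ identifies these two groupoids. The lifts of $u$ equipped with an identification of their restriction with $s'$ therefore form a contractible groupoid. As in Proposition~\ref{factor}, it follows that the fiber of \eqref{points} over $y$ is contractible.

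Taking $\cY=\cA_\sigma$ in \eqref{points} gives the stalk formula for $\Phi=h_\sigma$. Both sides of that formula commute with colimits, so it holds for all $\Phi$. It shows that $\rho$ preserves fiber products. It also shows that $\rho$ detects equivalences, because $\Phi(\sigma)$ is the fiber of $\int_{\Loc(\Spec k)}\Phi\to\Loc(\Spec k)$ over $(\sigma,o)$. The last assertion now follows from \eqref{points}.
\end{proof}

\begin{Proposition}\label{glue}
The stack $\cY=\rho(\Sigma)$ is a linear Artin fan, and $\Sigma\simeq\Sigma_\cY$.
\end{Proposition}

\begin{proof}
Each cone $(\sigma,z)$ gives a morphism $\cA_\sigma\to\cY$. By the stalk formula, a finite set of representatives for the cones gives a covering family. For two cones $(\sigma,z)$ and $(\sigma',z')$ we have
\[
\cW:=\cA_\sigma\times_\cY\cA_{\sigma'}=\rho(h_\sigma\times_\Sigma h_{\sigma'}).
\]
The presheaf on the right is a colimit of representable presheaves over $h_\sigma$. So $\cW$ is a colimit of algebraic stacks \'etale over $\cA_\sigma$.

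Such a colimit is again algebraic and \'etale over $\cA_\sigma$. Indeed, colimits commute with base change to a scheme $U$. The Deligne--Mumford stacks \'etale over $U$ are exactly the stacks pulled back from the small \'etale site of $U$, and this pullback is fully faithful and preserves colimits.

It follows that every base change of $\cA_{\sigma'}\to\cY$ to a scheme is algebraic and \'etale. Take a smooth cover $U$ of the finite disjoint union $\coprod\cA_{\sigma'}$ by a scheme. Then $U\times_\cY U$ is an algebraic space smooth over $U$, and $\cY$ is the quotient of $U$ by this groupoid. Thus $\cY$ is algebraic, with an \'etale cover by finitely many $\cA_{\sigma'}$.

Next we prove that $\cY$ is quasi-separated. By the stalk formula, every $k$-point of $\cY$ is the center of some cone $(\sigma,z)$. The fiber of $\cA_{\sigma'}\to\cY$ over it is the groupoid of pairs $(f,\alpha)$, where $f:\sigma\to\sigma'$ is in $\bE$ and $\alpha:f^*z'\cong z$. This groupoid is finite, for three reasons.
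\begin{itemize}
\item The cone $\sigma'$ has finitely many faces $\sigma'_{b,F}$. By Definition~\ref{fan}(2), each accounts for finitely many $f$ up to isomorphism.
\item By Definition~\ref{fan}(1), each $f$ admits finitely many $\alpha$.
\item The automorphisms of $f$ in $\bE$ are characters of a finite group $L_{\sigma'}/P_b^\gp$.
\end{itemize}
Finitely many copies of $\Spec k$ map onto $\cA_\sigma$ by a quasi-compact morphism, and quasi-compactness can be checked after such a base change. So $\cW\to\cA_\sigma$, its diagonal and its second diagonal are all quasi-compact. Hence $\cY$ is quasi-separated and is a linear Artin fan.

We now have a morphism $\Sigma\to\Sigma_\cY$. By Lemma~\ref{unique}, every cone of $\Sigma_\cY$ is isomorphic to one in its image, so $\Sigma_\cY$ is a presheaf on $\bE$. The composite $\rho(\Sigma)\to\rho(\Sigma_\cY)\to\cY$ is the identity. By Proposition~\ref{stalk} the second arrow is an equivalence. So the first arrow is an equivalence, and therefore so is $\Sigma\to\Sigma_\cY$.
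\end{proof}

\begin{proof}[Proof of Theorem~\ref{equiv}]
An admissible morphism $\cY\to\cY'$ induces $\cY^+\to\cY'^+$. By Proposition~\ref{factor} and Lemma~\ref{isfan}, this makes $\cY\mapsto\Sigma_\cY$ a functor to linear fans. It is essentially surjective by Proposition~\ref{glue}.

Form $\rho$ for the fan $\Sigma_\cY$. Proposition~\ref{stalk} and \eqref{adj} give
\[
\Hom(\cY,\cY')=\Hom_{\Face}(\Sigma_\cY,\cY'(-)).
\]
A morphism is admissible exactly when its composite with every chart is admissible. So the admissible morphisms form the groupoid $\Hom_{\Face}(\Sigma_\cY,\cY'^+)=\Hom_{\Face}(\Sigma_\cY,\Sigma_{\cY'}^+)$. This is full faithfulness.
\end{proof}

\section{A geometric characterization theorem}

We begin by showing that the groups in the local presentations are diagonalizable. For normal stacks in characteristic zero, the corresponding fact is due to Geraschenko and Satriano \cite{GS}.

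\begin{Lemma}\label{torus}
Let a connected linearly reductive group $H$ act on a connected affine $k$-scheme $V$ of finite type with a fixed point $v\in V(k)$. Suppose that $\cW=[V/H]$ satisfies the three conditions of Theorem~\ref{char}. Then $H$ is diagonalizable.
\end{Lemma}

\begin{proof}
In positive characteristic, every connected linearly reductive group scheme over $k$ is diagonalizable by Nagata's theorem \cite[IV, \S3, 3.6]{DG}. Assume that the characteristic is zero. The ring $\mathcal O(V)^H$ embeds in $\mathcal O(\cW^\circ)$, which is a finite product of copies of $k$. Since $V$ is connected, $\mathcal O(V)^H=k$. So $\{v\}$ is the only closed orbit.

Let $H'$ be the derived group of $H$, which is connected and semisimple. Some stabilizers are finite, so it is enough to show that $H'$ acts trivially on $V$. Suppose not, and let $O$ be an $H$-orbit of least dimension on which $H'$ acts nontrivially. Then $O$ is not closed. It is affine, being the quotient of $H$ by a reductive subgroup.

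Let $Z$ be the normalization of the closure of $O$. The complement $Z\smallsetminus O$ of this affine open subset is nonempty and of pure codimension one. By the minimality of $O$, the group $H'$ fixes the boundary of $O$ pointwise. Since $H'$ is connected and normalization is finite, it also fixes $Z\smallsetminus O$ pointwise.

Choose a point $z\in Z\smallsetminus O$ at which both $Z$ and this divisor are smooth. The $H'$-module $T_zZ$ contains a trivial submodule of codimension one. It is therefore trivial, as $H'$ is semisimple. By complete reducibility, $H'$ acts trivially on every $\mathcal O_{Z,z}/\mathfrak m_z^i$, and hence on $Z$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
Necessity was shown after Definition~\ref{artin}. Conversely, suppose that $\cY$ satisfies the conditions, and let $y\in\cY(k)$. Take $[V/H]\to\cY$ as in Theorem~\ref{ahr}(1), and replace $V$ by the connected component of the fixed point. The three conditions pass to $[V/H]$, because the morphism is \'etale and so induces \'etale isogenies on the identity components of stabilizers. By Lemmas~\ref{torus} and~\ref{recog}, $[V/H]\cong\cA_{\sigma,L}$ for a linear cone $\sigma$. The images of these charts are open and contain every $k$-point. Since $\cY$ is of finite type, finitely many of them cover it.
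\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Section 2.2 and Theorem~\ref{char}, a toric triple consists of a torus $T$, a linear Artin fan $\cY$ with $\cY^\circ=\Spec k$, and a $T$-torsor $\xi$ trivialized over $\cY^\circ$. Let $N$ be the cocharacter lattice of $T$ and put $\Sigma=\Sigma_\cY$. Since $\Sigma(0)=\cY^\circ(k)$, the condition on $\cY^\circ$ says that $\Sigma(0)$ is a point.

By the proof of Lemma~\ref{hom}, a line bundle on $\cA_{\sigma,L}$ is given by a weight $m\in L$ and has automorphism group $k^*$. It is trivial on $\cA_{\sigma,L}^\circ$ exactly when $m\in\bigcap_bP_b^\gp$. Its trivializations there are the sections $c\chi^m$ with $c\in(k^*)^B$. So the trivialized $T$-torsors on $\cA_{\sigma,L}$ form the set $N\otimes\Div(\sigma)$. This identification is compatible with morphisms of cones.

The stack $\cY$ is the colimit of the $\cA_\sigma$ over the cones of $\Sigma$. By base change, $\cY^\circ$ is the colimit of the $\cA_\sigma^\circ$. Hence trivialized torsors $\xi$ on $\cY$ correspond to morphisms $\lambda:\Sigma\to N\otimes\Div$. If $g:\cY\to\cY'$ corresponds to $f:\Sigma\to\Sigma'$, the condition $h_*\xi\cong g^*\xi'$ becomes $(h\otimes1)\circ\lambda=\lambda'\circ f$. The theorem now follows from Theorem~\ref{equiv} and the description of morphisms in Section 2.2.
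\end{proof}

For a cone $(\sigma,z)$ of a linear stacky fan, we view $\lambda(z)$ as a homomorphism $N^\vee\to\Div(\sigma)$.

\begin{Corollary}\label{dict}
Let $\cX$ be a toric triple with linear stacky fan $(N,\Sigma,\lambda)$.
\begin{enumerate}
\item The $T$-orbits of $\cX$ correspond to the isomorphism classes of cones of $\Sigma$. In particular there are finitely many.
\item $\cX$ is normal if and only if all cones of $\Sigma$ are normal. It is smooth if and only if, in addition, their monoids are free. Normal toric triples and their morphisms are classified by Definitions~\ref{fan} and~\ref{stfan} with $\Cone$ replaced by the 2-category $\bR$ of Example~\ref{normalcone}.
\item $\cX$ is Deligne--Mumford if and only if $\lambda(z)$ induces a surjection $N^\vee\otimes\Lambda\to M_\sigma$ for every cone $(\sigma,z)$.
\item On the orbit of $(\sigma,z)$, the $k$-points of the stabilizer are the pairs $(g,\alpha)$ of the following kind. Here $g$ is an automorphism of $\sigma$ that fixes the function $c\chi^m$ for every $(m,c)$ in the image of $\lambda(z)$, and $\alpha:g^*z\cong z$. The stack $\cX$ is an algebraic space if and only if it is Deligne--Mumford and these groups are trivial.
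\end{enumerate}
\end{Corollary}

\begin{proof}
(1) follows from Lemma~\ref{unique}.

(2) The stack $\cX$ is normal, or smooth, exactly when all the charts $\cA_{\sigma,L}$ of $\cY$ are. If $\cA_{\sigma,L}$ is normal, it is irreducible, so $B$ has one element. If $m\in P^\gp$ has a positive multiple in $P$, then $\chi^m$ is a rational section of a line bundle with a regular power. So it is regular, and $P$ is saturated. The converse and the criterion for smoothness are standard facts about $k[P]$. For the last claim, normal cones form a full sub-2-category closed under faces, and Proposition~\ref{factor} computes $\Sigma^+$ on them within this sub-2-category.

(3) Let $y$ be the center of $(\sigma,z)$. The homomorphism $D(L)\to G_y$ is \'etale, and its composite with $G_y\to T$ is dual to $N^\vee\to L$. So $\ker(G_y\to T)$ is \'etale exactly when the cokernel of $N^\vee\to L$ is finite of order prime to $p$.

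(4) By Proposition~\ref{stalk}, $G_y(k)$ is the automorphism group of $(\sigma,o,z)$ in $\int_{\Loc(\Spec k)}\Sigma$. The 2-morphisms of $\bE$ act simply transitively on the isomorphisms $g(o)\cong o$. Normalizing this isomorphism to the identity identifies $G_y(k)$ with the set of all pairs $(g,\alpha)$, where $g$ is an automorphism of $\sigma$ and $\alpha:g^*z\cong z$. Such a $g$ multiplies each $c\chi^m$ in the statement by a constant. Since $\alpha$ respects the trivialization of $\xi$, these constants describe the image of $(g,\alpha)$ in $T$. Finally, a Deligne--Mumford stack with trivial stabilizers is an algebraic space.
\end{proof}

A {\it lattice KM fan} \cite{GM}, introduced under another name in \cite{Ty}, is a finite fan $\Delta$ in $N_\RR$ with subgroups of finite index $N_\delta\subset N\cap\RR\delta$ for $\delta\in\Delta$. One requires $N_\epsilon=N_\delta\cap\RR\epsilon$ for each face $\epsilon$ of $\delta$. A morphism is a homomorphism of lattices that carries each monoid $\delta\cap N_\delta$ into some $\delta'\cap N'_{\delta'}$. When all these monoids are free, one gets exactly the stacky fans of \cite{I}, the free-net being their union.

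\begin{Corollary}\label{sep}
A toric triple is separated if and only if $\lambda:\Sigma^+(\NN)\to N$ is fully faithful, where $N$ is regarded as a discrete groupoid. The 2-category of separated normal toric triples is equivalent to the category of lattice KM fans. The smooth ones correspond to the stacky fans of \cite{I}.
\end{Corollary}

\begin{proof}
Let $\cX$ be separated. Its stabilizers are affine, so its diagonal is finite. Let $g_1,g_2:\cA_{\NN,L}\to\cY$ be admissible morphisms with the same image in $N$. They pull $\xi$ back to the same trivialized torsor, whose total space $\cZ$ is smooth. We get two equivariant morphisms $\cZ\to\cX$. Over $\cA_{\NN,L}^\circ$ they agree and land in $T$. Since $\cZ$ is normal and the diagonal of $\cX$ is finite, there is exactly one isomorphism between them. The same holds over $\cZ\times T$, so this isomorphism is equivariant. Hence there is exactly one isomorphism $g_1\cong g_2$, and $\lambda$ is fully faithful.

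Suppose conversely that $\lambda$ is fully faithful, and first let $\cX$ be normal. An object of $\Sigma^+(\NN)$ is a cone $(\sigma,z)$ with an interior lattice point $v$, and its image in $N$ is $\lambda(z)(v)$. The map $\lambda(z):N_\sigma\to N$ is injective. Otherwise, arbitrarily many interior lattice points would share an image. They would then lie in one orbit of the finite group in Definition~\ref{fan}(2), which is absurd.

Full faithfulness also shows that $\Aut(z)$ is trivial, and that non-isomorphic cones have images with disjoint relative interiors. The set of images is closed under faces, so it is a fan $\Delta$. The groups $\lambda(z)(N_\sigma)$ make it a lattice KM fan, and $\Sigma(\sigma)$ is the set of isomorphisms from $\sigma$ onto the cones $(\delta,N_\delta)$. Conversely, every lattice KM fan defines by this rule a linear stacky fan with $\lambda$ fully faithful.

For such a fan we may take $n=1$ in Section 3. The fibers computed in Proposition~\ref{glue} are empty or points, so the charts $\cA_\delta\to\cY$ are open immersions. Let $N'$ be the sum of $N_\delta$ and a complement of $N\cap\RR\delta$ in $N$. The preimage of $\cA_\delta$ in $\cX$ is the quotient of the affine toric variety of $(\delta,N')$ by the finite group scheme $\ker(T_{N'}\to T)$. These quotients map to the affine charts of the toric variety $X_\Delta$. The maps glue to a morphism $\cX\to X_\Delta$ under which the quotients are the preimages of those charts. So $\cX$ has finite diagonal over $X_\Delta$ and is separated.

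In general, the normalization $\widetilde\cX$ is a toric triple whose quotient $\widetilde\cY$ is the normalization of $\cY$. An admissible morphism from the normal stack $\cA_{\NN,L}$ to $\cY$ lifts uniquely to $\widetilde\cY$. So $\widetilde\cY^+(\NN)=\cY^+(\NN)$, and $\widetilde\cX$ is separated. Then $\widetilde\cX\times_\cX\widetilde\cX\to\widetilde\cX\times\widetilde\cX$ is proper, because its composite with a projection is finite. This is the base change of the diagonal of $\cX$ by a finite surjection. So $\cX$ is separated.

It remains to compare morphisms. Let $\Sigma'$ come from a lattice KM fan and let $\tau$ be a normal cone. By Proposition~\ref{factor}, $\Sigma'^+(\tau)$ is the set of homomorphisms $N_\tau\to N'$ that carry the lattice points of $\tau$ into some $\delta'\cap N'_{\delta'}$. Hence a morphism $(h,f)$ between two such fans exists exactly when $h$ is a morphism of lattice KM fans, and then $f$ is unique up to a unique isomorphism. The last assertion follows from Corollary~\ref{dict}(2).
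\end{proof}

In the smooth case, the quotients in this proof are the local presentations of the toric algebraic stacks of \cite{I2}. Thus every smooth tame stack of finite type with finite diagonal that satisfies (i) and (ii) is one of those stacks, as conjectured in \cite[Remark 4.4]{I}.

We end with three examples. The first two show that the new features of Definition~\ref{stfan} are needed, and the third concerns condition (iii).

\begin{Example}\label{surface}
Fix $r\geq1$. Choose a smooth complete toric surface $X$ and a nonzero character $m$ that lies in the dual monoids $Q_1,\dots,Q_r$ of $r$ distinct maximal cones. The ideal $J_i=\{q\in Q_i\mid m-q\notin Q_i\}$ has finite complement. It defines a finite invariant subscheme $Z_i\subset X$.

For any linear subspace $E\subset k^r$, the space $k\oplus E\chi^m$ is a graded subalgebra of $\prod_i\mathcal O(Z_i)$. Pinching $X$ along this inclusion \cite[Th\'eor\`eme 5.4]{Fe} gives a complete surface $X_E$, which is a toric triple with normalization $X$. The cone at the pinched point has $r$ branches and $A_m=E$.

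An isomorphism $X_E\cong X_{E'}$ that is the identity on $T$ lifts to the identity of $X$, and so forces $E=E'$. The fan of $X$ has finitely many automorphisms. Therefore the Grassmannians of $k^r$ map to the set of isomorphism classes of toric triples with finite fibers.
\end{Example}

\begin{Example}\label{curve}
Let $\Gamma$ be a finite group and $\gamma$ a homomorphism from $\ZZ'(1)$ to its center. Define a fan with two cones by letting $\Sigma(0)$ be a point and $\Sigma(\NN)=B\Gamma$, with the 2-automorphisms of $\mathrm{id}_\NN$ acting through $\gamma$. Take $N=\ZZ$ and $\lambda=\mathrm{id}$. By Corollary~\ref{dict}, this defines a smooth Deligne--Mumford curve with two orbits, whose closed orbit has stabilizer $\Gamma$. If $\gamma$ is nontrivial, \eqref{level} shows that no chart $[\mathbb A^1/\GG_m]\to\cY$, with $\GG_m$ acting by weight one, is centered at the closed point. So $\cY$ cannot be covered by the usual Artin cones.
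\end{Example}

\begin{Example}\label{sharp}
The stack $[\mathbb P^1/\GG_a]$ satisfies (i) and (ii) with $T$ trivial, but it does not satisfy (iii). In positive characteristic, (iii) can fail even when the diagonal is finite. For a finite group scheme $\Gamma$, put $R=k\oplus t\,\mathcal O(\Gamma)[t]$. The stack $[\Spec R/\Gamma]$ contains $\GG_m$ as a schematically dense open substack, so it is reduced. It carries the action that scales $t$, and its stabilizer at the origin is $\Gamma$. One may take $\Gamma=\alpha_p$. Neither stack comes from a linear stacky fan.
\end{Example}

\section{Related works}

{\it Toric stacks.} In characteristic zero, the smooth case of Corollary~\ref{sep} is Iwanari's theorem \cite{I}, and the normal case is \cite[Theorem 3.10.7]{GM}. Fantechi, Mann and Nironi \cite{FMN} extended the smooth separated case in another direction, replacing the torus by a stacky torus.

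Geraschenko and Satriano \cite[Theorem 6.1, with the erratum]{GS} describe the normal triples with affine diagonal in characteristic zero. An auxiliary hypothesis of theirs is removed in \cite{AHR}. The strategy of passing to $[\cX/T]$ and applying a slice theorem is theirs. The linear cones of Section 2 and the gluing along non-representable charts in Section 3 are what allow us to drop normality and the condition on the diagonal.

\smallskip
{\it Artin fans.} Artin fans were introduced in logarithmic geometry; see \cite{AW}. Cavalieri, Chan, Ulirsch and Wise \cite[Theorem 6.11]{CCUW} proved that the logarithmic stacks with a strict \'etale cover by Artin cones form a 2-category equivalent to that of cone stacks. Definition~\ref{fan} and Theorem~\ref{equiv} are modeled on their work. Apart from finiteness conditions, cone stacks are the linear fans with normal cones on which all 2-automorphisms act trivially.

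They also observe \cite[Example 6.10]{CCUW} that a logarithmically \'etale stack need not have such a cover. In our setting the failure is measured by the action of the groups $N_\sigma\otimes\ZZ'(1)$, as in Example~\ref{curve}.

\smallskip
{\it Non-normal and non-separated varieties.} A'Campo-Neuen and Hausen \cite{AH} describe normal toric prevarieties by systems of fans. Thompson \cite{Th}, and Gonz\'alez P\'erez and Teissier \cite{GT}, treat non-normal toric varieties that are covered by invariant affine open sets. Gluing toric varieties along orbit closures with a twist by characters is familiar from Alexeev's stable toric varieties \cite{Al}, which are seminormal. The characters $t_b$ in our morphisms play the same role. The subspaces $A_m$ record the further data that appear when one assumes neither seminormality nor an invariant affine cover.

\end{document}
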